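\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tA}{t_{\mathcal A}}

\begin{document}
\title{Sink Evacuation on Trees with Dynamic Confluent Flows:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an $n$-vertex tree whose vertices hold people and whose edges have travel times and capacities. The \emph{$k$-sink evacuation problem} asks for $k$ exits and a partition of $T$ into subtrees, one per exit, such that the last person leaves as early as possible. Chen and Golin proved that it can be solved in $O(nk^2\log^5 n)$ time. We give a short proof of their theorem, with the bound $O(nk^2\log^4 n)$. Feasibility is decided by one greedy pass in postorder, using a stack and a binary search. The greedy solution is optimal because it yields disjoint sets, one per sink, in each of which every solution must have a sink. The argument covers all of Chen and Golin's monotone minmax costs.
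\end{abstract}

\section{Introduction}

In a \emph{dynamic flow network}~\cite{FF}, crossing an edge takes time, and only a limited amount of flow may enter an edge per time unit. Such networks are a standard model of evacuation. People start at the vertices, walk towards exits called \emph{sinks}, and queue in front of edges that are too narrow. The flow is \emph{confluent} if everybody who leaves a vertex does so by the same edge. The $k$-sink evacuation problem is to choose $k$ sinks and a confluent flow into them that finishes as early as possible.

On general graphs the problem is NP-hard already for $k=1$~\cite{KKT}. On paths it can be solved in $O(n\log^3 n)$ time for every $k$~\cite{BGHKK}, and on trees in $O(n\log^2 n)$ time for $k=1$~\cite{MUMF}. Chen and Golin~\cite{CG16} gave the first polynomial algorithm for trees and arbitrary $k$, with running time $O(nk^2\log^5 n)$. Their longer treatment~\cite{CG18} follows the same plan and states the bound $O(\max(k,\log n)\,kn\log^4 n)$.\footnote{Golin and Sandeep~\cite{GS} quote the general theorem of~\cite{CG18} with a larger dependence on $k$. Theorem~\ref{thm:full} below is at least as fast as either form.}

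\subsection{Our contributions}

We give a short proof of the following strengthening of the main theorem of~\cite{CG16}.

\begin{theorem}\label{thm:main}
On a tree with $n$ vertices, the $k$-sink evacuation problem can be solved in $O(nk^2\log^4 n)$ time.
\end{theorem}

The only result we use without proof is one that Chen and Golin also take as a black box: the evacuation time of a tree to one \emph{given} sink can be computed in $O(n\log^2 n)$ time.

Several ideas come from~\cite{CG16}. These are the axioms for the cost, the division into a feasibility test and a parametric search, the use of binary search, and the discarding of a sink once it has failed a test. Our greedy rules are a rooted form of their peaking and reaching criteria, and our sets $B(s,v)$ correspond to their bulk paths. Bottom-up greedy algorithms of this kind go back to~\cite{KM,KH}, and parametric search is due to Megiddo~\cite{Meg}. The simplification comes from two new ingredients.

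\begin{enumerate}
\item \emph{A direct lower bound.} The greedy sinks cut the tree into disjoint territories, and every feasible solution has a sink in each territory. This replaces the exchange arguments, hub trees and notions of self-sufficiency in~\cite{CG16}.
\item \emph{One search for both criteria.} In postorder the usable sinks form a stack, which changes only $O(k)$ times. A single binary search finds the next change. This replaces the recursive decomposition by tree medians and the separate search between hubs. It also leaves only $O(k\log n)$ comparisons with the threshold, so the most basic form of parametric search suffices.
\end{enumerate}

\section{Formal definition of the problem}

Let $T=(V,E)$ be a tree with $n\ge2$ vertices. Vertex $v$ initially holds $w_v$ people. Crossing edge $e$ takes time $\tau_e$, and at most $c_e$ people may enter $e$ per time unit. Waiting at vertices is allowed. Time either runs in steps $0,1,2,\dots$ with integral data, as in~\cite{CG16}, or is continuous, as in~\cite{CG18}.

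A \emph{subtree} is a nonempty connected set of vertices. We write $U+v$ and $U-v$ for adding and removing a vertex. For a subtree $U$ and $s\in U$, let $f(U,s)$ be the least time by which all people starting in $U$ can walk to $s$ along their tree paths ($\infty$ if they cannot). Forwarding everybody as early as possible attains this time. Indeed, by induction from the leaves, it maximizes the number of people who have entered any given edge by any given time.

A \emph{plan} is a partition of $V$ into subtrees, called \emph{blocks}, with one vertex of each block designated as its \emph{sink}. Its \emph{cost} is the maximum of $f(P,s)$ over its blocks $P$ with sinks $s$. We seek a plan of minimum cost with at most $k$ sinks.

\begin{theorem}[Mamada, Uno, Makino and Fujishige~\cite{MUMF}]\label{thm:oracle}
In a dynamic tree network with $m$ vertices and one given sink, the minimum time needed to send all supplies to the sink can be computed in $O(m\log^2 m)$ time.
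\end{theorem}

This serves both time models.\footnote{With integral data, a continuous evacuation time $x$ corresponds to the stepwise time $\max(0,\lceil x\rceil-1)$; compare~\cite{FT}. For an integer $H\ge1$, a continuous schedule ending by time $H$ becomes a stepwise one ending by step $H-1$ if the flow of each interval $[\theta,\theta+1)$ is collected into step $\theta$. Spreading each step evenly over its interval gives the converse. Fractions do no harm, since earliest forwarding is optimal and integral.}

\subsection{General problem formulation}

Following~\cite{CG16}, we allow any function $f$ with values in $[0,\infty]$ that has the following properties, for all subtrees $U,U'$ and all $s\in U$.
\begin{itemize}
\item[(F1)] $f(\{s\},s)=0$.
\item[(F2)] If $U\subseteq U'$, then $f(U,s)\le f(U',s)$.
\item[(F3)] If $v\notin U$ is adjacent to $s$, then $f(U,s)\le f(U+v,v)$.
\item[(F4)] If $U-s$ has components $U_1,\dots,U_l$ with $l\ge1$, then $f(U,s)=\max_i f(U_i+s,s)$.
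\end{itemize}
Evacuation time has these properties. For (F2), delete the additional people from a schedule. For (F3), everyone in $U$ reaches $s$ before reaching $v$. For (F4), people from different components use different edges.

If two subtrees $U,U'$ meet only in $s$, then the components of $(U\cup U')-s$ are those of $U-s$ together with those of $U'-s$. Hence (F1) and (F4) give
\begin{equation}\label{eq:glue}
f(U\cup U',s)=\max\bigl(f(U,s),f(U',s)\bigr).
\end{equation}

\begin{lemma}\label{lem:move}
Let $Q\subseteq P$ be subtrees, $s\in Q$ and $s^*\in P$. If the path from $s$ to $s^*$ meets $Q$ only in $s$, then $f(Q,s)\le f(P,s^*)$.
\end{lemma}
\begin{proof}
Add the vertices of the path to $Q$ one at a time, each time moving the sink to the new vertex. Then enlarge the set to $P$. By (F3) and (F2), no step lowers the cost.
\end{proof}

In particular, asking for exactly $k\le n$ sinks changes nothing. Any non-sink vertex can be made the sink of the part of its block that evacuates through it, and the cost does not rise.

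An oracle $\mathcal A$ evaluates $f(U,s)$ in time $\tA(|U|)$. We assume that $\tA$ is nondecreasing and at least linear, and that
\begin{equation}\label{eq:sub}
\sum_i \tA(m_i+1)=O(\tA(n))\quad\text{whenever all } m_i\ge1 \text{ and } \sum_i m_i\le n.
\end{equation}
This follows from the subadditivity assumed in~\cite{CG18}, and it holds for the bound in Theorem~\ref{thm:oracle}.

\section{Overview}

We first solve a decision version of the problem.

\begin{center}
\begin{tabular}{|r|p{0.72\textwidth}|}
\hline
\textbf{Problem} & Bounded cost $k$-sink\\
\hline
Input & A tree $T$, an integer $k\ge1$ and a threshold $0\le\lambda<\infty$\\
Output & A plan of cost at most $\lambda$ with at most $k$ sinks, or `No' if there is none\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:test}
The bounded cost problem can be solved in $O(k\,\tA(n)\log n)$ time, by a deterministic algorithm that accesses $\lambda$ only through $O(k\log n)$ questions of the form ``is $a\le\lambda$?''.
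\end{theorem}

\begin{theorem}\label{thm:full}
A plan of minimum cost with at most $k$ sinks can be found in $O(k^2\,\tA(n)\log^2 n)$ time.
\end{theorem}

These are proved in Sections~\ref{sec:test} and~\ref{sec:full}. Theorem~\ref{thm:main} is Theorem~\ref{thm:full} with the oracle of Theorem~\ref{thm:oracle}.

\section{Bounded cost $k$-sink}\label{sec:test}

Root $T$ at any vertex $r$. Let $p(v)$ be the parent of $v$ and $T_v$ the set of its descendants. Every vertex counts as its own ancestor and descendant. Fix a postorder $v_1,\dots,v_n$, so that each $T_v$ is an interval of the order ending at $v$.

\subsection{Greedy construction}

We label the vertices in postorder as \emph{open} or \emph{closed}, and collect some of the closed ones in a set $S$ of sinks, initially empty. Informally, an open vertex is waiting to be served through its parent. For $s\in T_v$ define
\[
R(v)=\{v\}\cup\bigcup_{c\text{ open child of }v}R(c),
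\qquad
B(s,v)=\bigcup_{x\text{ on the path from $s$ to $v$}}R(x).
\]
Both are subtrees of $T_v$ that contain $v$, and both depend only on the labels in $T_v-v$. The set $B(s,v)$ grows as $v$ moves towards the root.

Vertex $v$ is labelled by the first of these rules that applies.
\begin{description}
\item[Rule 1.] If some $s\in S\cap(T_v-v)$ has $f(B(s,v),s)\le\lambda$, close $v$ and let $\sigma(v)$ be any such $s$.
\item[Rule 2.] If $v\ne r$ and $f(R(v)+p(v),p(v))\le\lambda$, label $v$ open.
\item[Rule 3.] Close $v$, add it to $S$, and set $\sigma(v)=v$.
\end{description}
Every open child $c$ of $v$ satisfies $f(R(c)+v,v)\le\lambda$. So by (F1) and (F4),
\begin{equation}\label{eq:R}
f(R(v),v)\le\lambda\qquad\text{for every }v.
\end{equation}

\begin{lemma}\label{lem:upper}
Given the labels and $\sigma$, a plan of cost at most $\lambda$ with at most $|S|$ sinks can be built in $O(n)$ time.
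\end{lemma}
\begin{proof}
We show how to partition $T_v$ for any closed $v$. This suffices because $r$ is closed. Take $B=B(\sigma(v),v)$ as a block, with sink $\sigma(v)\in S$. Its cost is at most $\lambda$, by Rule~1 or, if $\sigma(v)=v$, by~\eqref{eq:R}. Every open child of a vertex of $B$ lies in $B$. Hence $T_v\setminus B$ is a disjoint union of sets $T_u$ with $u$ closed, and we recurse on these. Each vertex and edge is handled $O(1)$ times.
\end{proof}

\subsection{A lower bound}

\begin{lemma}\label{lem:lower}
Every plan of cost at most $\lambda$ has at least $|S|$ sinks.
\end{lemma}
\begin{proof}
The \emph{territory} of $z\in S$ is the set of vertices whose lowest ancestor in $S$ is $z$. Territories are disjoint, so it is enough to show that the plan has a sink in each. Suppose it has none in the territory $Z$ of $z$.

Say that $u$ \emph{goes up} if the sink of its block lies outside $T_u$. In that case $u\neq r$, and $p(u)$ is in the same block as $u$. We prove by induction in postorder:
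\begin{quote}
\emph{Every $u\in Z$ either goes up or was labelled by Rule 1.}
\end{quote}
Let $P$ be the block of $u$ and $s^*$ its sink. Open vertices are not in $S$, so $R(x)\subseteq Z$ for all $x\in Z$. By induction, every open vertex of $Z\cap(T_u-u)$ goes up. Therefore
\begin{equation}\label{eq:inP}
R(x)\subseteq P\qquad\text{for every }x\in Z\cap T_u\cap P.
\end{equation}

Suppose $u$ does not go up, so $s^*\in T_u$. The path from $u$ down to $s^*$ lies in $P$, and it must leave $Z$ because $s^*\notin Z$. Its first vertex $s$ outside $Z$ belongs to $S\cap(T_u-u)$. Put $Q=B(p(s),u)+s$. By~\eqref{eq:inP} we have $Q\subseteq P$, and since $s$ is closed we have $Q\cap T_s=\{s\}$. The path from $s$ to $s^*$ lies in $T_s$, so Lemma~\ref{lem:move} gives
\[
f(Q,s)\le f(P,s^*)\le\lambda .
\]
Now $B(s,u)=Q\cup R(s)$, and these two subtrees meet only in $s$. By~\eqref{eq:glue} and~\eqref{eq:R}, $f(B(s,u),s)\le\lambda$. So $u$ was labelled by Rule~1, which completes the induction.

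Finally take $u=z$. It was labelled by Rule~3, so it goes up. By~\eqref{eq:inP} its block $P$ contains $R(z)+p(z)$. The path from $p(z)$ to the sink $s^*$ of $P$ avoids $T_z$, so Lemma~\ref{lem:move} gives $f(R(z)+p(z),p(z))\le\lambda$. Then Rule~2 applied to $z$, a contradiction.
\end{proof}

Thus the answer to the bounded cost problem is `No' exactly when $|S|>k$. It remains to compute the labels quickly.

\subsection{Keeping the sinks on a stack}

Push each new sink onto a stack. Let $v$ be the first unlabelled vertex and $s$ the top of the stack. If the stack is empty, we regard the condition $s\in T_v$ as false. One \emph{step} tests whether $a(v)\le\lambda$, where
\[
a(v)=\begin{cases}
f(B(s,v),s) & \text{if } s\in T_v,\\
f(R(v)+p(v),p(v)) & \text{if } s\notin T_v \text{ and } v\ne r,\\
\infty & \text{otherwise,}
\end{cases}
\]
and then acts as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
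\hline
 & $a(v)\le\lambda$ (success) & $a(v)>\lambda$ (failure)\\
\hline
$s\in T_v$ & close $v$, with $\sigma(v)=s$ & pop $s$, leaving $v$ unlabelled\\
$s\notin T_v$ & label $v$ open & apply Rule 3 and push $v$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:stack}
Repeating this step labels the vertices according to Rules 1--3.
\end{lemma}
\begin{proof}
A success with $s\in T_v$ is an application of Rule~1. It remains to check that Rule~1 does not apply when $s\notin T_v$. The stack is sorted in postorder, its members precede $v$, and $T_v$ is an interval ending at $v$. So if its top is outside $T_v$, all its members are. Any sink $s'\in T_v-v$ has therefore been popped, at some ancestor $u$ of $s'$ that is not later than $v$. Then $u$ lies on the path from $s'$ to $v$, and (F2) gives $f(B(s',v),s')\ge f(B(s',u),s')>\lambda$.
\end{proof}

\subsection{Finding the next failure by binary search}

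Successes do not change the stack, so their effect is known in advance. Let $v_i$ be the first unlabelled vertex and $s$ the top of the stack. Label $v_i,\dots,v_n$ \emph{tentatively}: the ancestors of $s$ are closed with $\sigma=s$, and all others are open. Using these labels and this $s$, define
\[
M_j=\max\bigl(a(v_i),\dots,a(v_j)\bigr)\qquad(i\le j\le n).
\]
Each $a(v)$ depends only on the labels before $v$. So the next failure occurs at $v_j$ for the least $j$ with $M_j>\lambda$, and the tentative labels before $v_j$ are correct. If there is no such $j$, they are all correct. Since $M_j$ is nondecreasing in $j$, binary search finds this index.

\begin{lemma}\label{lem:probe}
Any one value $M_j$ can be computed in $O(\tA(n))$ time, without access to $\lambda$.
\end{lemma}
\begin{proof}
Let $I=\{v_i,\dots,v_j\}$. The closed vertices of $I$ are ancestors of $s$. By (F2), the highest of them has the largest value of $a$, so one oracle call deals with them all.

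Call an open $v\in I$ \emph{maximal} unless $u=p(v)$ is also an open vertex of $I$. If $v$ is not maximal, then $a(v)\le a(u)$. This is clear for $u=r$, and otherwise it is Lemma~\ref{lem:move} applied to $R(v)+u\subseteq R(u)+p(u)$. So only the maximal open vertices need to be evaluated.

Their sets $R(v)$ are disjoint. Indeed, suppose $R(v)$ meets $R(v')$, where $v'$ is a proper ancestor of $v$. Then $p(v)\in R(v')$, so $p(v)$ is open. It comes after $v$ and not after $v'$ in postorder, so it is in $I$, and $v$ is not maximal. The sets can therefore be listed in $O(n)$ total time, and by~\eqref{eq:sub} the oracle calls on them take $O(\tA(n))$ total time.
\end{proof}

\subsection{Combining the pieces}

\begin{algorithm}[ht]
\caption{$\textsc{Test}(\lambda)$}\label{alg:test}
\begin{algorithmic}[1]
\State $i:=1$; $S:=\emptyset$; the stack is empty
\While{$i\le n$}
  \State let $s$ be the top of the stack, and label $v_i,\dots,v_n$ tentatively
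  \State binary search for the least $j\ge i$ with $M_j>\lambda$ ($j:=n+1$ if none)
  \State make the labels of $v_i,\dots,v_{j-1}$ permanent; $i:=j$
  \If{$i\le n$ and $s\in T_{v_i}$} pop $s$
  \ElsIf{$i\le n$} apply Rule 3 to $v_i$ and push it; $i:=i+1$
  \EndIf
  \If{$|S|>k$} \Return `No'
  \EndIf
\EndWhile
\State \Return the plan of Lemma~\ref{lem:upper}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Algorithm~\ref{alg:test} carries out the steps of Lemma~\ref{lem:stack}, so it is correct by Lemmas~\ref{lem:upper} and~\ref{lem:lower}. Every iteration except the last ends with a push or a pop. These iterations make at most $k$ pushes, and hence at most $k$ pops. So there are at most $2k+1$ iterations. Each computes $O(\log n)$ values $M_j$, in $O(\tA(n))$ time apiece by Lemma~\ref{lem:probe}, and compares them with $\lambda$. The algorithm makes no other use of $\lambda$.
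\end{proof}

\section{Full problem: minimizing the cost}\label{sec:full}

\subsection{Parametric search}

We apply Megiddo's method~\cite{Meg}, and include the argument for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $\lambda^*$ be the optimal cost. If $\textsc{Test}(0)$ returns a plan, we are done. Otherwise set $\ell=0$ and $h=\infty$. We maintain $\ell<\lambda^*\le h$ while simulating \textsc{Test} with an unspecified threshold.

Suppose the simulation asks whether $a\le\lambda$. If $\ell<a<h$, we first make a separate call to $\textsc{Test}(a)$. We set $\ell:=a$ if it returns `No', and $h:=a$ otherwise. Now either $a\le\ell$ and we answer yes, or $a\ge h$ and we answer no.

The interval $[\ell,h)$ only shrinks, so at all times every answer given so far is correct for every $\lambda\in[\ell,h)$. The simulation is thus a run of $\textsc{Test}(\lambda)$ for all these $\lambda$ at once. It stops after $O(k\log n)$ questions, and it returns `No' because $\ell<\lambda^*$. Hence $\lambda^*\notin[\ell,h)$, which means $\lambda^*=h$.

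If $h=\infty$, any plan with at most $k$ sinks is optimal. Otherwise $\textsc{Test}(h)$ returns an optimal plan. In total we make $O(k\log n)$ runs of \textsc{Test}, each taking $O(k\,\tA(n)\log n)$ time.
\end{proof}

\subsection{Prescribed sinks}

Chen and Golin also obtain an $O(nk^2\log^4 n)$ bound when a set $S_0$ of $k$ sinks is given and only the partition is sought. This is a special case of Theorem~\ref{thm:full}. Put $f'(U,s)=\infty$ if $U-s$ meets $S_0$, and $f'(U,s)=f(U,s)$ otherwise. Each of (F1)--(F4) passes directly from $f$ to $f'$. A plan with at most $k$ sinks and finite $f'$-cost has sink set exactly $S_0$, and on plans with that sink set the two costs agree.

\section{Conclusion}

For a fixed threshold, three greedy rules place the minimum number of sinks, and the territories of those sinks certify the minimum. At most $2k+1$ binary searches over one postorder carry out the rules. Parametric search then solves $k$-sink evacuation on trees in $O(nk^2\log^4 n)$ time. As in~\cite{CG16}, sinks are placed at vertices. We have not treated the variant in~\cite{CG18} that also allows sinks inside edges.

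\end{document}
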